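\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\title{Pregeometric groups and geometric pure fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ba}{{\bar{a}}}
\newcommand{\bb}{{\bar{b}}}
\newcommand{\br}{{\bar{r}}}
\newcommand{\bt}{{\bar{t}}}
\newcommand{\bx}{{\bar{x}}}
\newcommand{\by}{{\bar{y}}}
\newcommand{\bz}{{\bar{z}}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator*{\ind}{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}

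\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
Johnson and Ye proved that if algebraic closure has the exchange property in a theory of fields, then the theory eliminates $\exists^\infty$. We extend this from fields to all expansions of groups that are not weakly one-based. Presburger arithmetic shows that this exception is needed.

For pure fields, one might hope to strengthen the conclusion from elimination of $\exists^\infty$ to algebraic boundedness. We show that this is impossible, answering a question of Johnson and Ye. In every characteristic there is a pure field that is geometric but not algebraically bounded. The field can be taken to be large in the sense of Pop.
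\end{abstract}

\maketitle

\section{Introduction}

We write $\acl(-)$ for model-theoretic algebraic closure and $(-)^\alg$ for the algebraic closure of a field. As in \cite{HP,Ga}, a complete theory is \emph{pregeometric} if $\acl(-)$ has the exchange property, and \emph{geometric} if it also eliminates $\exists^\infty$. The same words apply to a structure through its theory. A field is \emph{pure} if we regard it in the language of rings. A field $K$ is \emph{algebraically bounded} \cite{vdD} if for each formula $\varphi(\bx,y)$ there are $P_1,\ldots,P_m \in K[\bx,y]$ such that every finite set $\varphi(\ba,K)$ lies in the zero set of some $P_j(\ba,y)$ that is not the zero polynomial. Algebraically bounded fields are geometric.

Johnson and Ye showed that a pregeometric field, possibly with extra structure, is geometric \cite[Theorem~2.5]{JY}. Their proof represents every element of the field as a difference quotient of elements of a given infinite definable set. As noted in \cite{FKM}, this device also occurs in \cite[Lemma~3.47]{Fo}; see also \cite{DMS}. It has no analogue in a group, and indeed $(\Zz,+,<)$ is pregeometric but not geometric. We prove that linearity is the only obstruction: \emph{a pregeometric expansion of a group is geometric or weakly one-based} (Theorem~\ref{groups}). In particular, it is geometric as soon as some infinite field is definable in it, whether or not the field is related to the group (Corollary~\ref{domain}). This contains the theorem of Johnson and Ye. The statement is in the spirit of Buechler's dichotomy for weakly minimal types \cite{Bu}, but it needs no stability.

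The other natural way to improve their theorem would be to show that a pregeometric pure field is algebraically bounded. With extra structure this fails, for example in the real exponential field. For pure fields the problem is posed in \cite[Question~2.19]{JY}. We settle it: \emph{in every characteristic there is a large pure field that is geometric but not algebraically bounded} (Theorem~\ref{fields}). Here a field is \emph{large} \cite{Pop} if every smooth curve with a rational point has infinitely many. The closest earlier example that we know is the curve-excluding field of \cite{CXF}, which is algebraically bounded but not very slim in the sense of \cite{JK}. There the two algebraic closures differ only because of constants, whereas in our fields no choice of constants makes them agree. Largeness is of interest because perfect large fields are algebraically bounded when they are model complete \cite{JK}, or more generally \'ez \cite{WY}.

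The construction combines several existing ideas. From \cite{CXF} we take the idea of building a field that is generic subject to certain curves having no points, and of bounding maps to a curve of genus at least $2$ in order to make genericity first-order. We exclude a whole family of curves, indexed by a non-algebraic relation $R$ with finite fibers, and the pure field remembers enough of $R$. In characteristic $0$, we control $R$ using Hrushovski's predimension and collapse \cite{Hr92,Hr93}. In characteristic $p$, we take $R$ inside the graph of a square root of Frobenius, as in the difference fields underlying the Suzuki and Ree groups, whose model theory was studied by Ryten \cite{Ry}. Bounds are obtained by the nonstandard method of van den Dries and Schmidt \cite{vdDS}. Sections~\ref{sec:curve}--\ref{sec:main} carry this out.

\section{Uniform finiteness in groups}

Let $T$ be a pregeometric theory with monster model $\Mm$. Write $\dim(a/B)$ for the rank of a finite tuple $a$ over $B$ in the pregeometry $\acl(-)$. Write $A \ind_C B$ if $\dim(a/BC) = \dim(a/C)$ for all finite tuples $a$ from $A$. This relation is symmetric and transitive. For any $a$ and any small $B, C$, there is $a' \equiv_C a$ with $a' \ind_C B$.

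\begin{definition}[Berenstein--Vassiliev \cite{BV}]
$T$ is \emph{weakly one-based} if for every finite tuple $a$ and small set $B$, there is $a' \equiv_B a$ such that $a' \ind_B a$ and $a \ind_{a'} B$.
\end{definition}

The definition is made in \cite{BV} for geometric theories, but it uses only exchange. In the next lemma, independence holds with respect to the entire set $X$, which is not small.

\begin{lemma} \label{small}
Suppose $T$ is not geometric, and $A \subseteq \Mm$ is small. Then there are a finite tuple $c$ and an infinite $c$-definable set $X \subseteq \Mm$ such that $A \ind Xc$.
\end{lemma}
\begin{proof}
There are a formula $\varphi(x,y)$, with $x$ a single variable, and tuples $c_n$ such that $n \le |\varphi(\Mm,c_n)| < \infty$. Moving each $c_n$ by an automorphism, we may assume $A \ind c_n$. Let $I$ be a basis of $A$. Then $I$ is independent over $\varphi(\Mm,c_n) \cup c_n$, as this set lies in $\acl(c_n)$.

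The condition ``$I$ is independent over $\varphi(\Mm,y) \cup y$'' is a partial type in $y$. It consists of the formulas
\[ \neg \exists \bx \Big( \bigwedge_j \varphi(x_j,y) \wedge \psi(a,\bb,\bx,y) \wedge \exists^{\le N} v \; \psi(v,\bb,\bx,y) \Big), \]
for all $\psi$, all $N$, all $a \in I$, and all $\bb$ from $I \setminus \{a\}$. By compactness, it has a realization $c$ for which $X = \varphi(\Mm,c)$ is infinite.
\end{proof}

\begin{theorem} \label{groups}
Let $T$ be a complete theory of groups, possibly with extra structure. If $T$ is pregeometric and not weakly one-based, then $T$ is geometric.
\end{theorem}
\begin{proof}
Suppose $T$ is not geometric. Fix $a \in \Mm^n$ and a small set $B$. Lemma~\ref{small} gives $X$ and $c$ with $aB \ind Xc$. As $X$ is infinite, there is $x \in X^n$ with $\dim(x/aBc) = n$. Let $g = ax^{-1}$, computed in the group $\Mm^n$. Then $\dim(g/aBc) = n$, so $a \ind_{Bc} g$. Also $a \ind_B c$, and therefore $a \ind_B gc$.

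Take $a' \equiv_{Bgc} a$ with $a' \ind_{Bgc} a$. Since $a' \ind_B gc$, transitivity gives $a' \ind_B a$. Since $g^{-1}a = x \in X^n$, the tuple $x' = g^{-1}a'$ is also in $X^n$. Thus
\[ a' = ax^{-1}x' \in \dcl(aX). \]
From $aB \ind X$ we get $B \ind_a X$, and so $B \ind_a a'$. Let $\sigma$ be an automorphism over $B$ sending $a'$ to $a$, and let $a'' = \sigma(a)$. Then $a'' \equiv_B a$, $a'' \ind_B a$, and $a \ind_{a''} B$. So $T$ is weakly one-based.
\end{proof}

\begin{corollary} \label{domain}
Let $T$ be a pregeometric theory expanding a group. If an infinite ring without zero divisors is definable on a subset of some $\Mm^n$, then $T$ is geometric.
\end{corollary}
\begin{proof}
Let the ring $D$ be definable over $c$ and have dimension $d > 0$. Take $m,b,x \in D$ with $\dim(mbx/c) = 3d$. Let $a = (x,mx+b)$ and $B = cmb$. Suppose $a' = (x',mx'+b)$ satisfies $a' \equiv_B a$ and $a' \ind_B a$. Then $x' \ne x$, so $m,b \in \dcl(caa')$ and $\dim(aa'/c) = 4d$. As $\dim(a'/c) \le 2d$, we get
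\[ \dim(a/a') \ge 2d > d = \dim(a/Ba'). \]
So $T$ is not weakly one-based, and Theorem~\ref{groups} applies.
\end{proof}

\begin{remark}
The structure $(\Zz,+,<)$ shows that the weakly one-based case must be excluded in Theorem~\ref{groups}. The group is needed as well: the disjoint union of the complex field and $(\Zz,<)$ is pregeometric, but neither geometric nor weakly one-based.
\end{remark}

\section{Points on a curve} \label{sec:curve}

For the rest of the paper, fix a prime field $k$ of characteristic $p \ge 0$. Let $\Fr$ be the Frobenius map if $p > 0$ and the identity if $p = 0$. The \emph{Frobenius conjugates} of a tuple $b$ are the tuples $\Fr^n(b)$ with $n \in \Zz$. We write $L^\perf$ for the perfect closure and $\td$ for transcendence degree.

An extension of a perfect field $A$ is regular exactly when $A$ is relatively algebraically closed in it. If $B$ and $B'$ are two such extensions, their \emph{free compositum} $BB'$ is the fraction field of $B \otimes_A B'$. It is regular over $B$ and $B'$, these two subfields intersect in $A$, and it is perfect if they are.

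Let $C$ be the smooth projective curve over $k$ given by
\begin{align*}
w^2 &= -(u^6+1) && \text{if } p = 0, \\
w^2 &= \nu\big((u^p-u)^2+1\big) && \text{if $p$ is odd, where $\nu \in k$ is a non-square,} \\
w^2 + w &= 1 + (u^2+u)/(u^3+u+1) && \text{if } p = 2.
\end{align*}
The genus is $2$, $p-1$, and $2$, respectively. The map $u : C \to \mathbb{P}^1$ is separable of degree $2$ and has a branch point other than $\infty$. No point of $\mathbb{P}^1(k)$ lifts to a $k$-point, so $C(k) = \varnothing$.

In this section all fields are regular over $k$. For such a field $K$, no point of $C(K)$ is algebraic over $k$. So points of $C(K)$ are the same as embeddings $k(C) \to K$, and $u$ is finite at each of them. Put
\begin{align*}
S(K) &= u(C(K)) \subseteq K, \\
E(K) &= \{(x,y) \in K^2 : z,\, z+x,\, z+y \in S(K) \text{ for some } z \in K\}.
\end{align*}
Both sets are existentially definable without parameters in the language of rings. Note that $S(L) \cap K = S(K)$ if $L/K$ is regular or purely inseparable.

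\begin{lemma} \label{specialize}
\begin{enumerate}
\item If $L/K$ has a discrete valuation that is trivial on $K$ and has residue field $K$, then $E(L) \cap K^2 = E(K)$.
\item If $a,b$ are algebraically independent over $k$, then $S(k(a,b)^\perf) = \varnothing$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), each point of $C(L)$ reduces to a point of $C(K)$, since $C$ is projective. As $u$ is finite on $C(K)$, the elements of $S(L)$ are integral and their residues lie in $S(K)$. So a witness for $(x,y) \in E(L) \cap K^2$ reduces to a witness in $K$. In (2), a point of $C(k(a,b))$ would reduce to a point of $C(k(a))$ and then of $C(k)$. Now apply Frobenius.
\end{proof}

\begin{fact}[de Franchis--Severi; see \cite{Sa,Ka}] \label{dF}
Over an algebraically closed field, there are only finitely many non-constant separable morphisms from a given smooth projective curve to a given smooth projective curve of genus at least $2$.
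\end{fact}

\begin{lemma} \label{product}
Let $B$ and $B'$ be perfect regular extensions of a perfect field $A$, with free compositum $BB'$.
\begin{enumerate}
\item $S(BB') = S(B) \cup S(B')$.
\item If $r \in E(BB') \cap B^2$, then $r \in E(B)$ or $r \in E(B') \cap A^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
First, if $K$ is perfect and $L/K$ is finitely generated and regular, then $S(L^\perf) \setminus K$ is countable. When $\td(L/K) = 1$, every element of this set has a Frobenius conjugate coming from a non-constant separable morphism to $C$, so Fact~\ref{dF} applies. In general, filter $L^\perf/K$ by relatively algebraically closed subfields, each of transcendence degree $1$ over the last.

(1) Suppose $z \in S(BB')$ lies in neither $B$ nor $B'$. We may assume that $B$ is the perfect closure of a finitely generated extension of $A$. Let $B''$ be the free compositum over $A$ of uncountably many copies $B'_\lambda$ of $B'$. Let $z_\lambda \in BB'_\lambda \subseteq BB''$ correspond to $z$. By linear disjointness, $BB'_\lambda \cap B'' = B'_\lambda$, and $BB'_\lambda \cap BB'_\mu = B$ for $\lambda \ne \mu$. So the $z_\lambda$ are distinct elements of $S(BB'') \setminus B''$, contradicting the first paragraph.

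(2) Let $r = (x,y)$, and let $z, z+x, z+y \in S(BB')$. If one of these three is in $B$, then all are, and $r \in E(B)$. Otherwise all three are in $S(B')$ by (1). Then $r \in E(B')$ and $x,y \in B \cap B' = A$.
\end{proof}

Fix a non-principal ultrafilter $\cU$ on $\omega$. ``For most $i$'' means for all $i$ in some member of $\cU$. If $b$ is in an ultraproduct, then $(b_i)$ denotes a sequence representing it.

Let $K$ be perfect, let $\Kk = K^\cU$, and let $L \ne \Kk$ be a finitely generated regular extension of $\Kk$. Write $L = \Kk(\bt,\alpha)$, where $\bt$ is a separating transcendence basis and the minimal polynomial $P$ of $\alpha$ is a monic element of $\Kk[\bt][Y]$. Then $P$ is absolutely irreducible and separable in $Y$. The same holds for the corresponding polynomials $P_i \in K[\bt][Y]$, for most $i$. Discarding the other indices, we obtain regular extensions $L_i = K(\bt)[Y]/(P_i)$ of $K$. Put
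\[ M = L^\perf, \qquad M_i = L_i^\perf, \qquad L^* = \prod_i L_i/\cU, \qquad M^* = \prod_i M_i/\cU. \]
There are natural inclusions $L \subseteq L^*$ and $M \subseteq M^*$.

The derivations $\partial_j = \partial/\partial t_j$ act compatibly on $L$, $L_i$, and $L^*$. Call a tuple from $L$ or $L_i$ \emph{moving} if some $\partial_j$ is non-zero on some entry. For $p > 0$, this means that some entry is not a $p$th power. A tuple $b$ from $L$ is moving if and only if $b_i$ is moving for most $i$. A tuple from $M$ that is not contained in $\Kk$ has exactly one Frobenius conjugate that is a moving tuple from $L$. The same is true for $M_i$, $K$, and $L_i$.

\begin{lemma} \label{bounded}
\begin{enumerate}
\item $L$ is relatively algebraically closed in $L^*$, and $M$ in $M^*$.
\item If $z \in L^*$ and $z_i$ is a moving element of $S(L_i)$ for most $i$, then $z \in L$.
\end{enumerate}
\end{lemma}
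\begin{proof}
(1) Compare \cite{vdDS}. The field $\Kk(\bt)$ consists of the elements of $K(\bt)^\cU$ represented by rational functions of bounded degree. By the rational root theorem, it is relatively algebraically closed in $K(\bt)^\cU$. This extension is also separable: when $p>0$, the $p$-basis $\bt$ remains $p$-independent, as the $\partial_j$ show. So the extension is regular. Adjoining $\alpha$, we see that $L^*/L$ is regular. If $b \in M^*$ is algebraic over $M$, then some Frobenius conjugate $b'$ of $b$ is separable over $L$. For most $i$, $b'_i \in M_i$ is separable over $L_i$, hence in $L_i$. So $b' \in L^*$, and then $b' \in L$.

(2) Fix $\partial = \partial_j$ with $\partial z_i \ne 0$ for most $i$. Let $c_i : k(C) \to L_i$ be an embedding with $c_i(u) = z_i$. As the genus is at least $2$, there are $k$-linearly independent regular differentials $g_0\,du$ and $g_1\,du$ on $C$. For $l = 0,1$, put $h_{l,i} = c_i(g_l) \cdot \partial z_i \ne 0$.

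Let $\Lambda$ be either $K[\bt]$ or the valuation ring $\Lambda_\infty$ of rational functions of degree at most $0$. Both rings are preserved by $\partial$. Suppose that $\beta$ generates $L_i$ over $K(\bt)$, is integral over $\Lambda$, and has discriminant $\Delta$. We claim that $\Delta^2 h_{l,i}$ is integral over $\Lambda$. Let $\Lambda'$ be the integral closure of $\Lambda$ in $L_i$. Then $\Lambda' \subseteq \Delta^{-1}\Lambda[\beta]$. Differentiating the minimal polynomial of $\beta$ gives $\partial\beta \in \Delta^{-1}\Lambda[\beta]$. Hence the derivation $\Delta^2\partial$ preserves $\Lambda'$, and so it preserves each localization $\mathcal{O}$ of $\Lambda'$ at a prime of height one. Since $\mathcal{O}$ is a discrete valuation ring, $c_i$ extends to an $\mathcal{O}$-point of $C$. Pulling back $g_l\,du$ along this point and pairing with $\Delta^2\partial$ shows that $\Delta^2h_{l,i} \in \mathcal{O}$. The claim follows, because $\Lambda'$ is the intersection of the rings $\mathcal{O}$.

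Let $d = \deg_Y P$, let $e$ be the total degree of $P$, and let $\Delta_i$ be the discriminant of $\alpha_i$. Apply the claim to $(K[\bt],\alpha_i)$ and to $(\Lambda_\infty,\alpha_i/t_1^e)$. In the second case the discriminant is $\Delta_i/t_1^{ed(d-1)}$. It follows that the characteristic polynomial of $\Delta_i^2h_{l,i}$ over $K(\bt)$ has coefficients in $K[\bt]$ of degree at most $2ed^2(d-1)$. This bound does not depend on $i$. So the element $h_l \in L^*$ represented by $(h_{l,i})$ is algebraic over $L$, and $h_l \in L$ by (1). Finally, $g_1/g_0$ is non-constant, so $u$ is algebraic over $k(g_1/g_0)$. Therefore $z$ is algebraic over $k(h_1/h_0) \subseteq L$, and $z \in L$.
\end{proof}

\section{Marked fields}

\begin{definition}
A \emph{marked field} is a perfect regular extension $B$ of $k$ with a relation $R_B \subseteq B^2$. When $p > 0$, it also carries an automorphism $\theta$, and we require that
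\[ \theta^2 = \Fr, \qquad R_B \subseteq \{(x,\theta x) : x \in B \setminus k\}, \qquad \theta(R_B) = R_B. \]
A \emph{marked subfield} is a perfect subfield, closed under $\theta$ if $p>0$, with the induced relation.
\end{definition}

In characteristic $p$, the equation $\theta^2 = \Fr$ will give exchange by itself. In characteristic $0$, we need conditions making $R$ sparse. Suppose $p = 0$, and let $\Omega \supseteq B$ be algebraically closed. A \emph{system of size $\le \ell$} is an irreducible closed set $Z \subseteq (\Omega^2)^n$ of dimension $n \ge 1$, cut out by $s$ polynomials of degree at most $d$, where $s\binom{2n+d}{d} \le \ell$. Thus $Z$ is defined over a field of transcendence degree at most $\ell$, and there are finitely many possible $(n,s,d)$ for each $\ell$.

A \emph{solution} of $Z$ in $B$ is a tuple $\br = (r_1,\ldots,r_n) \in Z$ of distinct elements of $R_B$ such that
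\[ \dim \{\bz \in Z : z_j = r_j \text{ for all } j \in I\} < n - |I| \qquad \text{whenever } \varnothing \ne I \subsetneq \{1,\ldots,n\}. \]
Two solutions are \emph{disjoint} if they have no $r_j$ in common. The definition gives the following at once.
\begin{itemize}
\item[($*$)] Suppose $Z$ is defined over $F \subseteq \Omega$, and $Y \subseteq R_B \cap F^2$. Let $X$ be the set of entries of a solution $\br$ that are not in $Y$. Then $\td(X/F) \le |X|$. The inequality is strict if $\br$ has entries both inside and outside $Y$.
\end{itemize}

\begin{definition}
$\cK$ is the class of marked fields $B$ satisfying (E) and, when $p = 0$, also (H1) and (H2):
\begin{itemize}
\item[(E)] $R_B \cap E(B) = \varnothing$.
\item[(H1)] $\td(X/k) \ge |X|$ for every finite $X \subseteq R_B$.
\item[(H2)] For each $\ell$, a system of size $\le \ell$ has at most $5\ell$ pairwise disjoint solutions in $B$.
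\end{itemize}
\end{definition}

In algebraically closed fields, dimension and irreducibility are definable in families and quantifiers can be eliminated. So for each $\ell$, condition (H2) says that no tuple from $R_B$ satisfies a certain quantifier-free ring formula. In particular it does not depend on $\Omega$. The class $\cK$ is elementary, and closed under marked subfields and unions of chains. It contains $k$, with $R_k = \varnothing$.

Let $\Phi$ consist of the following quantifier-free formulas $\psi(\bx,\bz)$:
\begin{itemize}
\item For each $m \ge 1$, the formula $z^m + x_1z^{m-1} + \cdots + x_m = 0$.
\item When $p = 0$, for each $(n,s,d)$, a formula saying that the $s$ polynomials with coefficients $\bx$ cut out a system in $(\Omega^2)^n$, of which $\bz$ is a solution.
\end{itemize}
A marked subfield $A$ of $B$ is \emph{closed}, written $A \le B$, if for all $\psi \in \Phi$ and $\ba$ from $A$, every solution of $\psi(\ba,\bz)$ in $B$ lies in $A$. This relation is transitive. For $X \subseteq B$, let $\cl(X)$ be the smallest closed marked subfield containing $X$.

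\begin{lemma} \label{closed}
A marked subfield $A$ of $B$ is closed if and only if $B/A$ is regular and, when $p = 0$, we have $\td(X/A) > |X|$ for every finite non-empty $X \subseteq R_B \setminus R_A$.
\end{lemma}
\begin{proof}
Only the case $p = 0$ needs comment. The condition is sufficient by ($*$). Conversely, suppose $B/A$ is regular, and $X = \{r_1,\ldots,r_n\} \subseteq R_B \setminus R_A$ is a minimal non-empty set with $\td(X/A) \le n$. Then $\td(X/A) = n$, by minimality if $n>1$ and by regularity if $n = 1$. For $\varnothing \ne X' \subsetneq X$, minimality gives $\td(X/AX') < n - |X'|$. The locus $Z$ of $\br$ over $A$ is absolutely irreducible, and these transcendence degrees are the dimensions of its fibers through $\br$. So $Z$ is a system defined over $A$ with solution $\br$, and $A$ is not closed.
\end{proof}

\begin{lemma} \label{collapse}
Suppose $p = 0$ and $A \in \cK$.
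\begin{enumerate}
\item Every system has finitely many solutions in $A$.
\item If $A \le B$, then $B$ satisfies \textup{(H1)}.
\item Suppose $A \le B$, and a system $Z$ of size $\le \ell$ has $2\ell+1$ pairwise disjoint solutions in $A$. Then all its solutions in $B$ lie in $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let the system be defined over a finitely generated field $F$. By (H2), some finite $Y \subseteq R_A$ meets every solution. The integer $\td(F(Y)/k) - |Y|$ is non-negative by (H1), so we may choose $Y$ to minimize it. By ($*$), adding to $Y$ the entries of a solution not contained in $Y$ would lower this integer. So $Y$ contains every solution.

(2) For finite $X \subseteq R_B$, we have $\td(X/k) \ge \td(X \cap R_A/k) + \td(X \setminus R_A/A) \ge |X|$.

(3) Let $Z \subseteq (\Omega^2)^n$ be defined over $F$, with $\td(F/k) \le \ell$. Let $\br^1,\ldots,\br^{2\ell+1}$ be the given solutions, and let $F_j = k(\br^1,\ldots,\br^j)$. The numbers $\td(\br^j/FF_{j-1})$ are at most $n$, and by (H1) their sum is at least $(2\ell+1)n - \ell$. So at most $\ell$ of them are less than $n$. Also, $\td(F/F_j) < \td(F/F_{j-1})$ for at most $\ell$ values of $j$. For any remaining $j$,
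\[ \td(\br^j/F_{j-1}) = \td(\br^j/FF_{j-1}) = n. \]
The locus of $\br^j$ over $F_{j-1}^\alg$ is then irreducible of dimension $n$ and contains $Z$, so it equals $Z$. Thus $Z$ is defined over $A^\alg$. Now use ($*$) with $Y = R_A$, and Lemma~\ref{closed}.
\end{proof}

So in either characteristic, each $\psi(\ba,\bz)$ with $\psi \in \Phi$ has finitely many solutions in any $B \in \cK$. Consequently $\cl(X) \subseteq \acl(X)$, and $\cl(X)$ is countable when $X$ is.

\begin{lemma} \label{exchange}
Let $B \in \cK$.
\begin{enumerate}
\item The operator $\cl(-)$ on $B$ has the exchange property.
\item If $k \le B$ and $(a,b) \in R_B$, then $a,b$ are algebraically independent over $k$, and $b \in \cl(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $A \le B$ and $x \in B \setminus A$.

First suppose $p > 0$. Let $F = A(x,\theta x)$. Then $F \supseteq \theta F \supseteq \theta^2F = F^p$, and $\theta$ carries the extension $F/\theta F$ onto $\theta F/\theta^2 F$. As $A$ is perfect,
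\[ p^{\td(F/A)} = [F : F^p] = [F : \theta F]^2. \]
So $\td(F/A)$ is even, and must be $2$. Moreover $\cl(Ax)$ is the relative algebraic closure of $F$ in $B$. If $y \in \cl(Ax) \setminus A$, then $\cl(Ay) \subseteq \cl(Ax)$ and both have transcendence degree $2$ over $A$, so they are equal. This proves (1). Taking $A = k$ and $x = a$ gives (2).

Now suppose $p = 0$. Consider the relatively algebraically closed subfields $F \supseteq A$ of $B$ with $\td(F/A)$ finite, and put
\[ \delta(F) = \td(F/A) - |R_F \setminus R_A|. \]
By Lemma~\ref{closed}, $\delta(F) \ge 1$ unless $F = A$. Call $F$ \emph{thin} if $\delta(F) = 1$. The relative algebraic closure of $A(x)$ is thin. If $F \vee F'$ is the relative algebraic closure of the compositum in $B$, then
\[ \delta(F \vee F') + \delta(F \cap F') \le \delta(F) + \delta(F'). \]
Hence the thin fields containing $x$ form a directed family. Let $B_x$ be their union. We claim that $B_x = \cl(Ax)$. This proves (1), as the relation $y \in B_x$ is symmetric on $B \setminus A$.

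Suppose $X \subseteq R_B \setminus B_x^2$ is finite and non-empty with $\td(X/B_x) \le |X|$. Then $\td(X/F) \le |X|$ for some thin $F \ni x$. The relative algebraic closure of $F(X)$ is then thin, so $X \subseteq B_x^2$, which is absurd. Thus $B_x$ is closed, and contains $\cl(Ax)$. Conversely, let $F \ni x$ be thin. Put $F' = F \cap \cl(Ax)$ and $X = R_F \setminus R_{F'}$. Since $\delta(F') \ge 1 = \delta(F)$,
\[ \td(X/\cl(Ax)) \le \td(F/F') \le |X|. \]
By Lemma~\ref{closed}, $X$ is empty. So $\td(F/F') = 0$ and $F = F' \subseteq \cl(Ax)$.

For (2), $R_k$ is empty by (H1), so $\td(a,b/k) > 1$ by Lemma~\ref{closed}. As $\td(a,b/\cl(a)) \le 1$, the same lemma gives $b \in \cl(a)$.
\end{proof}

\begin{lemma} \label{amalgam}
Suppose $A \le B$ and $A \le B'$, all in $\cK$. Let $D = BB'$ be the free compositum, with $R_D = R_B \cup R_{B'}$, and with the automorphism $\theta \otimes \theta$ if $p > 0$. Then $D \in \cK$, $B \le D$, and $B' \le D$.
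\end{lemma}
\begin{proof}
Clearly $D$ is a marked field, and $B$ and $B'$ are marked subfields. They are closed by Lemma~\ref{closed}, because $\td(X/B) = \td(X/A)$ for $X \subseteq R_{B'}$, and symmetrically. If $r \in R_B \cap E(D)$, then Lemma~\ref{product}(2) puts $r$ in $R_B \cap E(B)$ or $R_A \cap E(B')$. Both sets are empty. By symmetry, (E) holds in $D$.

Suppose $p = 0$. Then (H1) holds by Lemma~\ref{collapse}(2). Suppose a system $Z$ of size $\le \ell$ has $5\ell+1$ pairwise disjoint solutions in $D$. Say $m$ of them lie in neither $B$ nor $B'$. Each of these has entries both inside and outside $R_B$. Let $X$ be the set of their entries outside $R_B$. Let $F \supseteq B$ be a field of definition for $Z$ with $\td(F/B) \le \ell$. By Lemma~\ref{closed} and ($*$),
\[ |X| \le \td(X/B) \le \td(X/F) + \ell \le |X| - m + \ell. \]
So $m \le \ell$, and at least $2\ell+1$ of the solutions lie on one side, say in $B$. By Lemma~\ref{collapse}(3) they all lie in $B$, contradicting (H2) for $B$.
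\end{proof}

\begin{lemma} \label{adjoin}
Let $A \in \cK$, and let $A'$ be a regular field extension of $A$ with $R_A \cap E(A') = \varnothing$. Then $A'$ is a subfield of some $B \in \cK$ with $A \le B$.
\end{lemma}
\begin{proof}
We take $R_B = R_A$. If $p = 0$, let $B = A'$. If $p > 0$, let $B_1 = (A')^\perf$. Choose an extension $B_2$ of $A$ and an isomorphism $\sigma : B_1 \to B_2$ extending $\theta$ on $A$. As $R_A$ is $\theta$-invariant, it is disjoint from $E(B_1)$ and $E(B_2)$. By Lemma~\ref{product}(2), it is disjoint from $E(B)$, where $B$ is the free compositum $B_1B_2$. The maps $\sigma : B_1 \to B_2$ and $\Fr \circ\, \sigma^{-1} : B_2 \to B_1$ agree on $A$. Together they define an automorphism of $B$ extending $\theta$, whose square is $\Fr$.
\end{proof}

\section{Rich fields}

A \emph{test formula} is a conjunction of a quantifier-free formula in the language of marked fields and finitely many formulas $\exists^{\le m}\bz\,\psi(\bx,\bz)$ with $\psi \in \Phi$. Test formulas are universal, so they pass to marked subfields. They are also preserved upward from $A$ to $B$ when $A \le B$.

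\begin{definition}
$K \in \cK$ is \emph{rich} if, whenever $K \le M \in \cK$, every test formula with parameters in $K$ that has a solution in $M$ has one in $K$.
\end{definition}

\begin{lemma} \label{exists}
There is a countable rich $K \in \cK$ with $k \le K$.
\end{lemma}
\begin{proof}
Build a chain $k = K_0 \le K_1 \le \cdots$ of countable members of $\cK$, arranging that every test formula over the union $K$ is considered at some stage. If the formula considered at stage $n$ has a solution in some $M \in \cK$ with $K_n \le M$, let $K_{n+1}$ be the marked subfield generated by $K_n$ and that solution. Otherwise let $K_{n+1} = K_n$. Each $K_n$ is closed in $K$, and so $K$ is rich.
\end{proof}

\begin{proposition} \label{transfer}
If $K$ is rich, then so is $\Kk = K^\cU$.
\end{proposition}
\begin{proof}
Suppose $\Kk \le M \in \cK$ and $M \models \tau(\bb,\ba)$, where $\tau$ is a test formula and $\ba$ is from $\Kk$. Passing to a marked subfield, we may assume $M = L^\perf$, where $L = \Kk(\bb)$ if $p = 0$ and $L = \Kk(\bb,\theta\bb)$ if $p > 0$. We may also assume $L \ne \Kk$. Use the notation introduced before Lemma~\ref{bounded}. For most $i$, we will make $M_i$ into a member of $\cK$ with $K \le M_i$ and $M_i \models \tau(\bb_i,\ba_i)$. Richness of $K$ and \L o\'s's theorem will then give $\Kk \models \exists\bx\,\tau(\bx,\ba)$.

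\emph{Step 1: the automorphism.} Suppose $p > 0$. Then $\theta(L) \subseteq L$. Let $\bt' = \theta(\bt)$ and $\alpha' = \theta(\alpha)$. We have $P^\theta(\bt',\alpha') = 0$, and each $t_j^p$ lies in $\theta(L) = \Kk(\bt',\alpha')$. For most $i$, it follows that $P_i^\theta(\bt'_i,\alpha'_i) = 0$ and $t_j^p \in K(\bt'_i,\alpha'_i)$. Then $\bt'_i$ is a transcendence basis of $L_i/K$. So $\theta$ extends from $K$ to an endomorphism $\theta_i$ of $L_i$ sending $(\bt,\alpha_i)$ to $(\bt'_i,\alpha'_i)$. The ultraproduct of the $\theta_i$ agrees with $\theta$ on $L$. In particular, for most $i$, the equation $\theta_i^2 = \Fr$ holds on the generators, and hence on $L_i$. Thus $\theta_i$ extends to an automorphism of $M_i$ with square $\Fr$.

\emph{Step 2: the relation.} We may assume that $R_M \setminus R_\Kk$ consists of the Frobenius conjugates of finitely many moving pairs $q_1,\ldots,q_m \in L^2$. If $p = 0$, this is automatic, since $|R_M \setminus R_\Kk| < \td(L/\Kk)$ by Lemma~\ref{closed}. If $p > 0$, delete from $R_M \setminus R_\Kk$ all $\theta$-orbits except those meeting the finitely many pairs to which $R$ is applied in $\tau(\bb,\ba)$. This affects none of our assumptions, and each $\theta$-orbit is a union of two Frobenius orbits.

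Let $R_{M_i}$ consist of $R_K$ and the Frobenius conjugates of $q_{1,i},\ldots,q_{m,i}$. For most $i$, this makes $M_i$ a marked field with $K$ as a marked subfield, and the moving pairs in $R_{M_i}$ are exactly the $q_{j,i}$. We claim that
\[ R_{M^*} \cap M^2 = R_M. \]
The inclusion $\supseteq$ is clear. Suppose $r \in R_{M^*} \cap M^2$. If $r \in \Kk^2$, then $r \in R_\Kk$. Otherwise, after applying a power of Frobenius, $r$ is a moving pair from $L$. Then $r_i$ is moving for most $i$, so $r$ is one of the $q_j$. This proves the claim, and $M$ is a marked subfield of $M^*$. When $p = 0$, we even have $R_{M^*} = R_M$. By this and Lemma~\ref{bounded}(1), $M \le M^*$ in either characteristic. So $M^* \models \tau(\bb,\ba)$, and $M_i \models \tau(\bb_i,\ba_i)$ for most $i$.

\emph{Step 3: condition \textup{(E)}.} Suppose that for most $i$, there are $(x_i,y_i) \in R_{M_i}$ and $z_i$ with
\[ z_i,\ z_i+x_i,\ z_i+y_i \in S(M_i). \]
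This triple is not contained in $K$, because $K$ satisfies (E). After applying a power of Frobenius depending on $i$, we may assume that it is a moving triple from $L_i$. Let $x,y,z \in L^*$ be the corresponding elements. By Lemma~\ref{bounded}(2), at least one of $z, z+x, z+y$ is in $L$.

If $(x_i,y_i)$ is moving for most $i$, then $(x,y)$ is some $q_j$, so all three are in $L$. If not, then $z_i$, $z_i+x_i$, and $z_i+y_i$ have the same derivatives, so each of them is moving. Again all three of $z,z+x,z+y$ are in $L$, by Lemma~\ref{bounded}(2). In both cases they lie in $S(M^*) \cap M = S(M)$, and $(x,y) \in R_{M^*} \cap M^2 = R_M$. This contradicts (E) for $M$.

\emph{Step 4: the remaining conditions.} Each $M_i/K$ is regular, so we are done if $p > 0$. Suppose $p = 0$. The transcendence degree of a tuple from $L$ over $\Kk$, or from $L_i$ over $K$, is the rank of its Jacobian matrix with respect to the $\partial_j$. Hence the finitely many inequalities of Lemma~\ref{closed} pass from $q_1,\ldots,q_m$ to $q_{1,i},\ldots,q_{m,i}$, for most $i$. For these $i$ we have $K \le M_i$, and (H1) holds by Lemma~\ref{collapse}(2).

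Suppose $\ell \ge m$, and a system of size $\le \ell$ has $5\ell+1$ pairwise disjoint solutions in $M_i$. At most $m$ of them involve some $q_{j,i}$, so at least $2\ell+1$ lie in $K$. By Lemma~\ref{collapse}(3) they all lie in $K$, a contradiction. This leaves the finitely many instances of (H2) with $\ell < m$. They hold in $M^*$ because $R_{M^*} = R_M$, so they hold in $M_i$ for most $i$.
\end{proof}

\section{Geometric fields that are not algebraically bounded} \label{sec:main}

Fix $K$ as in Lemma~\ref{exists}. The ultrapower $\Kk = K^\cU$ is rich and $\aleph_1$-saturated. Since $k \le K \le \Kk$, we have $\cl(\varnothing) = k$ in $\Kk$.

\begin{lemma} \label{embed}
Suppose $A \le \Kk$ and $A \le B \in \cK$, with $B$ countable. Let $F$ be a countable subfield of $\Kk$ containing $A$. Then there is an embedding $\iota : B \to \Kk$ of marked fields over $A$, such that $\iota(B) \le \Kk$ and $\iota(B)$ is algebraically independent from $F$ over $A$.
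\end{lemma}
\begin{proof}
Let $M = \Kk B$ be the amalgam from Lemma~\ref{amalgam}. Let $\Sigma$ be the set of test formulas over $F$ satisfied in $M$ by an enumeration of $B$. By richness and saturation, $\Sigma$ is realized in $\Kk$. The quantifier-free part of $\Sigma$ shows that the realization gives an embedding $\iota$ with the required independence. Suppose $\psi \in \Phi$, $\bb$ is from $B$, and $\psi(\bb,\bz)$ has exactly $m$ solutions in $M$. They lie in $B$, as $B \le M$. Their images solve $\psi(\iota\bb,\bz)$, and there are no other solutions because $\Sigma$ contains the corresponding formula $\exists^{\le m}\bz\,\psi$. So $\iota(B)$ is closed.
\end{proof}

\begin{proposition} \label{geom}
The marked field $K$ is geometric. So is the underlying pure field.
\end{proposition}
\begin{proof}
By Lemma~\ref{embed}, the isomorphisms between countable closed marked subfields of $\Kk$ form a back-and-forth system. So they are elementary. Let $A \le \Kk$ be countable and $b \notin A$. Apply Lemma~\ref{embed} with $B = \cl(Ab)$ and $F = \acl(A)$. Then $\iota(b) \equiv_A b$ and $\iota(b) \notin \acl(A)$, so $b \notin \acl(A)$. Thus $\acl(-)$ and $\cl(-)$ agree on countable subsets of $\Kk$. By Lemma~\ref{exchange} and saturation, the theory of the marked field is pregeometric. It is geometric by Corollary~\ref{domain}, or by \cite[Theorem~2.5]{JY}. Finally, any reduct of a geometric structure is geometric \cite[Remark~2.15]{JY}.
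\end{proof}

\begin{lemma} \label{generic}
If $x \in \Kk \setminus k$ and $y \in \Kk \setminus \cl(x)$, then $(x,y) \in E(\Kk)$.
\end{lemma}
\begin{proof}
The elements $x,y$ are algebraically independent over $k$. Let $F$ be the relative algebraic closure of $k(x,y)$ in $\Kk$. Let $z$ be a new transcendental, and adjoin to $F(z)$ the $w$-coordinates of points of $C$ above $z$, $z+x$, and $z+y$. Each gives a separable quadratic extension of $F^\alg(z)$. The finite branch points of $u$ are algebraic over $k$, while $x$, $y$, and $x-y$ are not. So each of the three extensions ramifies at a place where the other two do not. Their compositum therefore has degree $8$ over $F^\alg(z)$, and the field we constructed is regular over $F$. Let $F'$ be its perfect closure, and let $A' = \Kk F'$ be the free compositum over $F$. Then $(x,y) \in E(A')$.

Suppose $(a,b) \in R_\Kk \cap E(A')$. By (E) and Lemma~\ref{product}(2), $a,b \in F$. By Lemma~\ref{exchange}(2), $a$ and $b$ form a transcendence basis of $F$, and $b \in \cl(a)$. So $x,y \in \cl(a)$. Exchange gives $a \in \cl(x)$, and then $y \in \cl(x)$, a contradiction.

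Thus Lemma~\ref{adjoin} gives $B \in \cK$ with $\Kk \le B$ and $(x,y) \in E(B)$. As $E$ is existentially definable and $\Kk$ is rich, $(x,y) \in E(\Kk)$.
\end{proof}

\begin{theorem} \label{fields}
In every characteristic there is a countable large field $K$ such that the pure field $(K,+,\cdot)$ is geometric but not algebraically bounded. More precisely, there is a Zariski dense set $D \subseteq K^2$, defined by a universal ring formula without parameters, such that the fiber $D_x = \{y : (x,y) \in D\}$ is finite for all but finitely many $x \in K$.
\end{theorem}
\begin{proof}
Take $K$ as above. The pure field is geometric by Proposition~\ref{geom}.

To see that $K$ is large, let $W$ be a smooth irreducible curve over $K$ with a $K$-point. We may assume $W$ is affine. The point gives a discrete valuation on $K(W)$ with residue field $K$, and in particular $K(W)/K$ is regular. By Lemma~\ref{specialize}(1), $R_K \cap E(K(W)) = \varnothing$. By Lemma~\ref{adjoin}, $K(W)$ is contained in some $B \in \cK$ with $K \le B$. The generic point of $W$ is a $B$-point that differs from any finitely many given $K$-points. By richness, $W(K)$ is infinite.

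Let $D = K^2 \setminus E(K)$, and let $D^* = \Kk^2 \setminus E(\Kk)$. If $x \in \Kk \setminus k$, then $D^*_x \subseteq \cl(x)$ by Lemma~\ref{generic}. So $D^*_x$ is countable, and hence finite by saturation. The set of $x \in \Kk$ with $D^*_x$ infinite is definable, since $\exists^\infty$ is eliminated. It is contained in the countable set $k$, so it too is finite. Therefore all but finitely many fibers of $D$ are finite.

Next, let $B = k(a,b)^\perf$, with $a,b$ algebraically independent. If $p = 0$, put $R_B = \{(a,b)\}$. If $p > 0$, put $\theta(a) = b$ and $\theta(b) = a^p$, and let $R_B$ be the $\theta$-orbit of $(a,b)$. Condition (E) holds by Lemma~\ref{specialize}(2), and when $p = 0$, conditions (H1) and (H2) are clear. By Lemma~\ref{closed}, $k \le B$. Lemma~\ref{embed}, with $A = k$ and $F = K$, gives a pair in $R_\Kk$ that is algebraically independent over $K$. This pair is in $D^*$ by (E). Since $K \preceq \Kk$, no non-zero polynomial over $K$ vanishes on $D$. So $D$ is Zariski dense.

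If $K$ were algebraically bounded, the union of the finite fibers of $D$ would lie on finitely many plane curves. The rest of $D$ lies on finitely many vertical lines. This contradicts Zariski density.
\end{proof}

We have not located these fields in the classification hierarchy. Fornasiero, Kaplan, and Matthews \cite{FKM} show that simple geometric fields have SU-rank $1$. They point out that, by a standard conjecture on supersimple fields, the pure ones should be perfect PAC fields, and so algebraically bounded.

\begin{question}
Is every geometric pure field with NTP$_2$ theory algebraically bounded?
\end{question}

\end{document}
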